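\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmrm}{Theorem}
\newtheorem{quest}{Question}
{\theoremstyle{remark}\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Nbb}{{\mathbb{N}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ud}{\underline d}
\newcommand{\ut}{\underline t}
\newcommand{\uu}{\underline u}
\newcommand{\uN}{\underline N}
\newcommand{\one}{\mathbf 1}
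\newcommand{\ve}{\varepsilon}
\newcommand{\el}{\mathsf e}
\newcommand{\tr}{^{\mathrm t}}
\newcommand{\Til}[1]{{\widetilde{#1}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ini}{in}

\title[Chern characters and Segre zeta functions]{Chern characters, Segre zeta functions,
and Lorentzian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\zeta_I$ be the Segre zeta function of a finite set $I$ of multihomogeneous forms.
Aluffi proved that the numerator of $1-\zeta_I$ homogenizes to a covolume polynomial.
We prove that this remains true when the part of degree $i$ is multiplied by $i!$, and that
these weights are optimal. The reason is that the numerator is the push-forward of the Chern
character of a globally generated line bundle on a birational model.

For forms of a single multidegree we prove that the reciprocal of the numerator is Lorentzian
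with no normalization. For such forms we also prove Aluffi's conjecture, that the normalized
numerator is Lorentzian, in products of two projective spaces. Two is the largest possible
number of factors.

Finally, we apply the first result to adjoint polynomials of convex cones sharing a facet with
the nonnegative orthant.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

We establish two kinds of new constraints on Segre classes in products of projective spaces,
and give an application to convex cones. Let $I=\{F_0,\dots,F_r\}$ be a set of nonzero
multihomogeneous forms in $\ell$ groups of variables, of multidegrees $\ud_0,\dots,\ud_r$.
These forms define a subscheme of $\Pbb^{\uN}=\Pbb^{N_1}\times\cdots\times\Pbb^{N_\ell}$ for
all large $\uN$. The push-forwards of the Segre classes of these subschemes are the values at
the hyperplane classes of one power series, the {\em Segre zeta function\/} $\zeta_I(\ut)$,
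where $\ut=(t_1,\dots,t_\ell)$; see \cite{A17} and \cite[\S3]{A24}. We have
\[
1-\zeta_I(\ut)=\frac{R_0+R_1(\ut)+\cdots+R_r(\ut)}{\prod_{k=0}^r(1+\ud_k\cdot\ut)}
\]
with $R_i$ homogeneous of degree $i$. We call
\[
R(t_0,\dots,t_\ell)=\sum_{i=0}^r R_i(\ut)\,t_0^{r-i}
\]
the {\em numerator\/} of $I$.

Aluffi proved that $R$ is a {\em covolume polynomial,\/} that is, a limit of positive multiples
of classes of irreducible subvarieties of products of projective spaces
(\cite[Theorems~2 and~3.5]{A24}). Consequently, the reciprocal of $R$ becomes Lorentzian in
the sense of Br\"and\'en and Huh \cite{BH} after applying the normalization
$N(x^\alpha)=x^\alpha/\alpha!$. In the terminology of \cite{RSW}, $R$ is dually Lorentzian.
Aluffi also conjectured that $N(R)$ itself is Lorentzian.

Covolume polynomials have since turned out to be plentiful. Cid-Ruiz, Li, and Matherne
showed that they include the multidegrees of prime ideals in arbitrary nonnegative gradings
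\cite{CLM}. Grund, Huh, Micha{\l}ek, S\"uss, and Wang characterized them as the differential
operators preserving volume polynomials \cite{GHMSW}. It is natural to ask whether numerators
satisfy more than a general covolume polynomial does. They do.

\begin{thmrm}\label{thm:I}
For every $I$, the polynomial $\sum_{i=0}^r i!\,R_i(\ut)\,t_0^{r-i}$ is a covolume polynomial.
In fact, it is the class of the graph of a rational map $\Pbb^{\uN}\dashrightarrow\Pbb^r$.

For positive numbers $c_0,\dots,c_r$, the polynomial $\sum_i c_iR_i(\ut)\,t_0^{r-i}$ is a
covolume polynomial for all $\ell$ and all sets $I$ of $r+1$ forms if and only if the sequence
$c_i/i!$ is log-concave.
\end{thmrm}

Aluffi's theorem is the case $c_i=1$. We deduce Theorem~\ref{thm:I} from an identity valid on
every variety (Theorem~\ref{thm:ch}): the class represented by $R_0+\cdots+R_r$ is the
push-forward of $e^D$, for a base point free divisor $D$ on a birational model. The divisor is
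built from the elementary symmetric functions of the ratios $F_k/G_k$, for general forms $G_k$.
The same identity strengthens a theorem of Cid-Ruiz \cite{CR} on mixed Segre zeta functions
(Corollary~\ref{cor:mixed}).\smallskip

In the second part of the paper the forms have a common multidegree. Every subscheme of a
product of projective spaces can be cut out in this way. Here we remove the normalization
from the reciprocal, and we determine the range in which Aluffi's conjecture holds.

\begin{thmrm}\label{thm:II}
Assume $\ud_0=\cdots=\ud_r$. Let $A$ be an $(\ell+1)\times m$ matrix with nonnegative real
entries, and let $f(u_1,\dots,u_m)=R(A\uu)$.
\begin{itemize}
\item[(a)] The polynomial $(x_1\cdots x_m)^{r+1}f(1/x_1,\dots,1/x_m)$ is Lorentzian.
\item[(b)] If $m\le 3$, then $N(f)$ is Lorentzian. In particular, $N(R)$ is Lorentzian if
$\ell\le 2$.
\end{itemize}
\end{thmrm}

For $m=2$ and $f=\sum a_{ij}u_1^iu_2^j$, part (a) says that $(i+1)!\,(j+1)!\,a_{ij}$ is a
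log-concave sequence. The sectional log-concavity of \cite{A24} is the same statement without
the factorials. The exponent $r+1$ in (a) cannot be lowered to $r$, and (b) is false for $m=4$
and for $\ell=3$ (Examples~\ref{ex:exp} and~\ref{ex:four}). We do not know whether the
hypothesis on the multidegrees can be dropped from Theorem~\ref{thm:II}. In particular, we
leave the conjecture open for $\ell=2$ and unequal multidegrees.

The proof of Theorem~\ref{thm:II} rests on the concavity, as a function of the polarization,
of an average order of vanishing along the base scheme (Lemma~\ref{lem:conc}). This average is
computed by a concave transform in the sense of Boucksom and Chen \cite{BC}. Newton--Okounkov
bodies were applied to Segre classes in \cite{A21}, and to inequalities between intersection
numbers in \cite{JL,HMWX}.\smallskip

The last part concerns adjoint polynomials. Aluffi proved that they are covolume polynomials
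for convex cones contained in the nonnegative orthant and sharing a facet with it, and Li
\cite{Li} removed the condition on the facet. We show that under this condition the adjoint
polynomial tolerates the factorials of Theorem~\ref{thm:I}, and that in general it does not
(Corollary~\ref{cor:adj}, Example~\ref{ex:prism}).

\section{Chern characters}\label{S:ch}

The ground field $\Bbbk$ is algebraically closed, of any characteristic, and varieties are
reduced and irreducible. We often omit the notation for pull-backs of bundles and for
push-forwards along closed embeddings. We write $\el_a$ for the $a$-th elementary symmetric
polynomial, and $\ve_j$ for the $j$-th unit vector.

Let $X$ be a variety, and let $F=(F_0,\dots,F_r)$ be nonzero sections of line bundles
$\cL_0,\dots,\cL_r$. Let $Z$ be their common zero scheme, $\cN=\bigoplus_k\cL_k$, and
\[
\rho(X,F)=c(\cN)\cap\big([X]-s(Z,X)\big)\in A_*(X).
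\]
We denote by $\rho_i(X,F)$ the component of codimension $i$. For $X=\Pbb^{\uN}$ this is the
value of $R_i$ at the hyperplane classes.

Let $\pi:\Til X\to X$ be the blow-up along $Z$, with exceptional divisor $E$. Then
$\cR=\pi^*\cN/\cO(E)$ is a vector bundle of rank $r$. As in the proof of
\cite[Theorem~3.5]{A24}, the birational invariance of Segre classes gives
\begin{equation}\label{eq:rho}
\rho(X,F)=\pi_*\big(c(\cR)\cap[\Til X]\big)=\pi_*\rho(\Til X,\pi^*F).
\end{equation}

\begin{theorem}\label{thm:ch}
Assume that the $\cL_k$ are globally generated. Then there are a variety $X'$, a projective
birational morphism $\nu:X'\to X$, and a morphism $X'\to\Pbb^r$, such that the pull-back $D$
of the hyperplane class satisfies
\[
\nu_*\big(D^i\cap[X']\big)=i!\,\rho_i(X,F)\qquad\text{for all $i\ge0$.}
\]
\end{theorem}

We first treat the case of pencils.

\begin{lemma}\label{lem:pencil}
Theorem~\ref{thm:ch} holds if each $\cL_k$ is generated by $F_k$ and one more section~$G_k$.
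\end{lemma}

\begin{proof}
The statement is clear for $i=0$, and both sides vanish for $i>r$. Let $1\le i\le r$.

Put $D_k=c_1(\cL_k)$ and $\Delta=\sum_kD_k$. Since $F_k$ and $G_k$ have no common zeros,
$D_k^2=0$. Since $G_k$ trivializes $\cL_k$ along $E$, we have $D_kE=0$. Therefore
$c_i(\cR)=\el_i(D_0,\dots,D_r)+(-E)^i$, and
\begin{equation}\label{eq:prod}
i!\,c_i(\cR)=\Delta^i+i!\,(-E)^i=\prod_{a=1}^i(\Delta-aE).
\end{equation}

On $\Til X$ write $F_k=\eta f_k$, where $\eta$ is the canonical section of $\cO(E)$. The $f_k$
have no common zeros, so the ratios $f_k/G_k$ define a morphism $g:E\to\Pbb^r$. Let
$\Gamma_i\subseteq\Pbb^r$ be defined by $\el_1=\cdots=\el_i=0$. The elementary symmetric
polynomials in any subset of the coordinates form a system of parameters, so $\Gamma_i$ meets
each orbit of the diagonal torus in codimension at least $i$. We may multiply the $F_k$ by
general constants, as this does not change $Z$. By Kleiman's theorem \cite{Kl}, applied in
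each orbit, we may then assume
\begin{equation}\label{eq:small}
\dim g^{-1}(\Gamma_i)\le\dim X-1-i\qquad(1\le i\le r).
\end{equation}

Define sections $\sigma_a$ of $\bigotimes_k\cL_k$ by
\[
\prod_{k=0}^r(G_k+zF_k)=\sum_{a=0}^{r+1}\sigma_az^a .
\]
At each point the factors are nonzero polynomials in $z$, so their product is constant only
if all the $F_k$ vanish. Thus $(\sigma_1:\dots:\sigma_{r+1})$ is a morphism
$X\smallsetminus Z\to\Pbb^r$. Let $X'\subseteq X\times\Pbb^r$ be the closure of its graph.

A general linear subspace of codimension $i$ in $\Pbb^r$ has equations that pull back to
\[
\tau_a=\sigma_a+\sum_{b>i}c_{ab}\,\sigma_b,\qquad a=1,\dots,i.
\]
Its inverse image in $X'$ has pure codimension $i$ and no component over $Z$. On the other
hand, on $\Til X$ we have $\tau_a=\eta^a\tilde\tau_a$, where $\tilde\tau_a$ is a section of a
line bundle of class $\Delta-aE$. Its restriction to $E$ is
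$G_0\cdots G_r\,\el_a(f_0/G_0,\dots,f_r/G_r)$. So the zero scheme of
$\tilde\tau_1,\dots,\tilde\tau_i$ meets $E$ along $g^{-1}(\Gamma_i)$, which
by~\eqref{eq:small} supports no cycle of dimension $\dim X-i$.

Hence $D^i\cap[X']$ and $\prod_a(\Delta-aE)\cap[\Til X]$ are both represented by localized top
Chern classes (\cite[\S14.1]{Fu}) that are cycles with no component over $Z$. Over
$X\smallsetminus Z$ the two cycles are defined by the same sections $\tau_a$, so they have the
same push-forward to $X$. The statement follows from \eqref{eq:rho} and~\eqref{eq:prod}.
\end{proof}

To reduce to pencils, choose finite dimensional spaces $U_k$ of sections generating $\cL_k$,
and let $U=\prod_kU_k$. Let
\[
\cX\subseteq X\times U\times(\Pbb^1)^{r+1}
\]
be defined by the equations $F_k(x)v_k=G_k(x)u_k$. Here $(G_0,\dots,G_r)\in U$, and
$(u_k:v_k)$ are coordinates on the $k$-th line. Let $p:\cX\to X\times U$ be the projection.
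We view $u=(u_0,\dots,u_r)$ as a tuple of sections of line bundles on $\cX$.

\begin{lemma}\label{lem:red}
Assume that $Z=E$ is a (possibly empty) Cartier divisor. Then $\cX$ is a variety, $p$ is
birational, and $p_*\rho(\cX,u)=\rho(X,F)\times[U]$.
\end{lemma}

\begin{proof}
The $k$-th equation is nonzero on every fiber of $X\times U_k\times\Pbb^1\to X$. So $\cX$ is a
fiber product of relative Cartier divisors, and is flat over $X$. The map $p$ is an isomorphism
over the locus $F_0\cdots F_r\ne0$. This proves the first two assertions.

Let $D_k$ be the class of a point in the $k$-th line. The class of $\cX$ is
$\prod_k(c_1(\cL_k)+D_k)$, so
\[
p_*\Big(\prod_k(1+D_k)\cap[\cX]\Big)=c(\cN)\cap[X\times U].
\]
The zero scheme $\cZ$ of $u$ is identified with $E\times U$, and the $D_k$ vanish on it. It
remains to show that
\begin{equation}\label{eq:segre}
s(\cZ,\cX)=c(\cR)\cap[E\times U],
\end{equation}
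since $c(\cR)\cap[E]=c(\cN)\cap s(E,X)$.

We may work in the chart $v_0=\cdots=v_r=1$. The map
\[
\mu:X\times U\times\Abb^{r+1}\to\cN,\qquad (x,G,u)\mapsto\big(G_k(x)u_k\big)_k
\]
is flat, because evaluation of sections is smooth and multiplication $\Abb^2\to\Abb^1$ is
flat. In this chart, $\cX$ is the inverse image under $\mu$ of the graph of $F$.

The normal cone of the zero scheme of a section is the limit of the graphs of $\lambda$ times
the section as $\lambda\to\infty$ (\cite[Remark~5.1.1]{Fu}). For $F$, this limit is the line
subbundle $\cO(E)|_E$ of $\cN|_E$. The graph of $\lambda u$ consists of points $(x,G,u,u')$
with $u=\lambda^{-1}u'$. Forgetting $u$ embeds this family, including its limit, in
$X\times U\times\Abb^{r+1}$, and identifies the graph of $\lambda u$ with the inverse image
under $\mu$ of the graph of $\lambda F$. Flat pull-back commutes with scheme-theoretic closure,
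so the normal cone of $\cZ$ in $\cX$ is
\[
C=\mu^{-1}\big(\cO(E)|_E\big)\subseteq E\times U\times\Abb^{r+1}.
\]
By flatness, $C$ is the zero scheme of a regular section of $\cR$, and this section is linear
in the coordinates of $\Abb^{r+1}$. Therefore $\Pbb(C\oplus1)\subseteq E\times U\times\Pbb^{r+1}$
has class $c_r(\cR\otimes\cO(1))=\sum_ic_i(\cR)\xi^{r-i}$, where $\xi=c_1(\cO(1))$. Multiplying
by $\sum_j\xi^j$ and pushing forward to $E\times U$ gives~\eqref{eq:segre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ch}]
By \eqref{eq:rho} we may assume that $Z$ is a Cartier divisor. Lemma~\ref{lem:pencil} applies
to $(\cX,u)$. Together with Lemma~\ref{lem:red}, it gives a projective birational morphism
$\cX'\to X\times U$ and a morphism $\cX'\to\Pbb^r$, such that $D^i\cap[\cX']$ pushes forward
to $i!\,\rho_i(X,F)\times[U]$.

Consider the fiber of $\cX'$ over a general $G\in U$. Its components have dimension at least
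$\dim X$, and it meets the exceptional locus of $\cX'\to X\times U$ in smaller dimension. So it
is irreducible and generically reduced, and its reduction $X'$ is birational to $X$. The Gysin
map of $\{G\}\hookrightarrow U$ takes $[\cX']$ to $[X']$. It commutes with Chern classes and
proper push-forwards (\cite[Theorem~6.2, Proposition~6.3]{Fu}), and the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Apply Theorem~\ref{thm:ch} to $X=\Pbb^{\uN}$, with all $N_j>r$. The image of $X'$ in
$\Pbb^r\times\Pbb^{\uN}$ is the graph of a rational map. If $\xi$ is the hyperplane class of
$\Pbb^r$, the class of this graph is $\sum_i\xi^{r-i}\,\nu_*(D^i)$. This proves that
$\widehat R(t_0,\ut)=\sum_i i!\,R_i(\ut)\,t_0^{r-i}$ is a covolume polynomial.

Suppose that $b_i=c_i/i!$ is log-concave. Then $B(s,t_0)=\sum_ib_is^it_0^{r-i}$ is a covolume
polynomial, by a theorem of Huh (\cite[Theorem~21]{Huh}, \cite[Lemma~2.6]{A24}). Covolume
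polynomials are preserved by products and by setting a variable to $0$
(\cite[Theorem~2.13, Corollary~2.14]{A24}), and by partial derivatives
(\cite[Corollary~1.10]{GHMSW}). Hence the coefficient of $s^r$ in
$\widehat R(s,\ut)B(s,t_0)$ is a covolume polynomial. This coefficient is
$\sum_ic_iR_i\,t_0^{r-i}$.

For the converse, let $\ell=r+1$ and let $I$ consist of one coordinate from each factor. Then
$\zeta_I=\prod_jt_j/(1+t_j)$, so $R_i=\el_i(\ut)$. If $\sum a_\alpha t^\alpha$ is a covolume
polynomial of degree $r$ and $|\beta|=r+2$, then the matrix $(a_{\beta-\ve_j-\ve_k})_{j,k}$ has
at most one positive eigenvalue (\cite[Proposition~2.8]{A24}). For $1\le i\le r-1$, apply this
to $\sum_jc_j\el_j(\ut)\,t_0^{r-j}$ and $\beta=(r+1-i)\ve_0+\ve_1+\cdots+\ve_{i+1}$. On the
vectors $\ve_0$ and $\ve_1+\cdots+\ve_{i+1}$ we obtain the Gram matrix
\[
\begin{pmatrix}c_{i+1}&(i+1)c_i\\(i+1)c_i&i(i+1)c_{i-1}\end{pmatrix}.
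\]
Its determinant must be nonpositive, which says that $b_i^2\ge b_{i-1}b_{i+1}$.
\end{proof}

For instance, by sectional log-concavity (\cite[Theorem~1]{A24}) we get
\[
R_i(\ut)^2\ge\Big(1+\frac1i\Big)R_{i-1}(\ut)R_{i+1}(\ut)\qquad\text{for all $\ut\ge0$.}
\]

Next, let $I_1,\dots,I_m$ be sets of nonzero homogeneous forms in a single group of variables,
with $|I_a|=r_a+1$. Cid-Ruiz \cite{CR} defines their mixed Segre zeta function
$\zeta(t_1,\dots,t_m)$, and proves that
\[
(1-\zeta)\prod_{a=1}^m\prod_{F\in I_a}(1+t_a\deg F)=\sum_\alpha b_\alpha t^\alpha
\]
is a polynomial whose homogenization has Lorentzian normalization. It is in fact enough to
normalize the homogenizing variable.

\begin{corol}\label{cor:mixed}
With $d=r_1+\cdots+r_m$, the polynomial
$\displaystyle\sum_\alpha b_\alpha\,t^\alpha\,\frac{t_0^{d-|\alpha|}}{(d-|\alpha|)!}$ is
Lorentzian.
\end{corol}

\begin{proof}
Let $X$ be the joint blow-up of $\Pbb^n$ along the $m$ ideals, with $n\gg0$. Let $H$ be the
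hyperplane class, and let $\cR_a$ be the bundle $\cR$ associated with $I_a$. The blow-up
formula of \cite[\S3]{CR} gives $b_\alpha=\int_XH^{n-|\alpha|}\prod_ac_{\alpha_a}(\cR_a)$. Apply
Theorem~\ref{thm:ch} to $I_1,\dots,I_m$ in turn, each time on the model produced by the previous
step. We obtain a projective variety $X'$ and base point free classes $D_a$ such that
$b_\alpha=\int_{X'}H^{n-|\alpha|}\prod_aD_a^{\alpha_a}/\alpha_a!$. The polynomial in the
statement is therefore
\[
\frac1{n!}\,\frac{\partial^{n-d}}{\partial t_0^{n-d}}\int_{X'}(t_0H+t_1D_1+\cdots+t_mD_m)^n,
\]
which is Lorentzian by \cite[Theorem~4.6]{BH}.
\end{proof}

\section{Linear systems}\label{S:lin}

In this section all the $F_k$ have the same multidegree $\ud$, and we prove
Theorem~\ref{thm:II}. We use the criterion of \cite[Theorem~2.25]{BH}: a homogeneous polynomial
with nonnegative coefficients is Lorentzian if and only if its support is M-convex and the
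Hessian of each of its partial derivatives of degree $2$ has at most one positive eigenvalue.
For symmetric matrices, $M\preceq M'$ means that $M'-M$ is positive semidefinite.

The blow-up of $\Pbb^{\uN}$ along $Z$ is the graph $\Gamma\subseteq\Pbb^{\uN}\times\Pbb^r$ of
$(F_0:\dots:F_r)$. Let $\xi$ be the hyperplane class of $\Pbb^r$, and let $P_i(\ut)$ represent
the push-forward of $\xi^i\cap[\Gamma]$ to $\Pbb^{\uN}$. The bundle $\cR$ is the twist by
$\cO(\ud)$ of the universal quotient bundle of $\Pbb^r$, so \eqref{eq:rho} gives
\begin{equation}\label{eq:RG}
R=\sum_{i=0}^rP_i(\ut)\,(t_0+\ud\cdot\ut)^{r-i}.
\end{equation}

Both conclusions of Theorem~\ref{thm:II} are preserved by limits and by rescaling the variables
$u_j$. So we may assume that $A$ has positive rational entries, and that the substitution
$A\uu$ turns $t_0+\ud\cdot\ut$ into $u_1+\cdots+u_m$. Write
\[
f=\sum_{|\alpha|=r}a_\alpha u^\alpha,
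\]
and set $a_\alpha=0$ if $\alpha$ has a negative entry. By \eqref{eq:RG}, $a_\alpha>0$ for all
$\alpha\in\Nbb^m$ with $|\alpha|=r$. The supports of the polynomials in Theorem~\ref{thm:II} are
therefore M-convex, and only the Hessians need to be checked.

Fix $\beta\in\Nbb^m$ with $b=|\beta|\in\{r+1,r+2\}$, and a positive integer $q$ such that $qA$
is integral. Let $Y=\prod_j\Pbb^{\beta_j}$. Let $H_j$ be $q$ times the hyperplane class of the
$j$-th factor, and $L=\sum_jH_j$. Take $\uN\gg0$, and let $\varphi:Y\to\Pbb^{\uN}$ be a general
translate of a morphism under which the $i$-th hyperplane class pulls back to
$\sum_jA_{ij}H_j$, for $1\le i\le\ell$.

By Kleiman's theorem, the part of $Y\times_{\Pbb^{\uN}}\Gamma$ lying over $Z$ has dimension less
than $b$. So this fiber product is generically reduced, and is supported on the graph
$\Til Y\subseteq Y\times\Pbb^r$ of the composite rational map. It follows that $\xi^i\cap[\Til Y]$
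pushes forward to $\varphi^*P_i$, and \eqref{eq:RG} gives
\begin{equation}\label{eq:coef}
\int_{\Til Y}H^\delta\sum_{i=0}^r\xi^iL^{r-i}=q^b\,a_{\beta-\delta}\qquad\text{for $|\delta|=b-r$.}
\end{equation}
For $x\in\Rbb_{>0}^m$, define
\[
\Theta(x,s)=\int_{\Til Y}\Big(s\xi+\sum_j(x_j-s)H_j\Big)^b,\qquad
\Phi(x)=\int_0^1\Theta(x,s)\,ds,\qquad \psi(x)=\frac{\Phi(x)}{\Theta(x,0)}.
\]
Note that $\Theta(x,0)$ is a positive multiple of $x^\beta$.

\begin{lemma}\label{lem:conc}
On $[1,\infty)^m$ the function $\psi$ is positive, concave, and nondecreasing in each variable.
\end{lemma}

\begin{proof}
Positivity holds because $\xi$ and the $H_j$ are nef. Let $S$ be the multihomogeneous coordinate
ring of $Y$, with $e=b+m$ variables. Multiply the forms $F_k\circ\varphi$ by a nonzero form of
multidegree $(qA_{01},\dots,qA_{0m})$. The resulting forms have multidegree $q\one$, where
$\one=(1,\dots,1)$. Let $J\subseteq S$ be the ideal they generate. The coordinate ring of
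$\Til Y$ is the Rees algebra $\bigoplus_cJ^c$. Its Hilbert polynomial shows that, for rational
$x\ge\one$ and rational $0<s<1$,
\begin{equation}\label{eq:hilb}
\frac{\Theta(x,s)}{\Theta(x,0)}=\lim_\kappa\frac{\dim(J^{\kappa s})_{\kappa qx}}{\dim S_{\kappa qx}},
\end{equation}
where $\kappa\to\infty$ through sufficiently divisible integers.

Fix a monomial order on $S$. Let $\Sigma$ be the set of pairs $(\mu,c)\in\Nbb^e\times\Nbb$ such
that the monomial with exponent $\mu$ lies in the initial ideal $\ini(J^c)$. This is a
semigroup. It contains $\Nbb^e\times\{0\}$ and generates the group $\Zbb^{e+1}$, and
$qc\le|\mu|$ on it. So the closed convex cone spanned by $\Sigma$ has the form
\[
C=\{(y,s)\in\Rbb^e_{\ge0}\times\Rbb\mid 0\le s\le\lambda(y)\}
\]
for a nonnegative, homogeneous, concave function $\lambda$. Such a function is superadditive,
hence nondecreasing in each variable.

Let $B_1,\dots,B_m$ be independent random points, with $B_j$ uniformly distributed in the
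standard simplex of $\Rbb^{\beta_j+1}$. Put $\Lambda(x)=\lambda(qx_1B_1,\dots,qx_mB_m)$. The
ratio on the right of \eqref{eq:hilb} is the proportion of the monomials of multidegree
$\kappa qx$ that lie in $\ini(J^{\kappa s})$. By \cite[Theorem~1.6]{KK}, if a closed convex
subcone of $C$ meets the boundary of $C$ only at the origin, then all but finitely many of its
lattice points lie in $\Sigma$. Counting lattice points, we obtain
\[
\operatorname{Prob}(\Lambda(x)>s)\le\frac{\Theta(x,s)}{\Theta(x,0)}\le\operatorname{Prob}(\Lambda(x)\ge s).
\]
The middle term is continuous in $s$ and the outer terms are monotone, so this holds for all
$0<s<1$. The outer terms agree for almost all $s$. Integrating, we find that $\psi(x)$ is the
expected value of $\min(1,\Lambda(x))$, first for rational $x$ and then by continuity for all
$x\ge\one$. For each value of the $B_j$, the function $\min(1,\Lambda(x))$ is concave and
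nondecreasing in $x$. The statement follows.
\end{proof}

The rest of the argument uses only the following consequence.

\begin{prop}\label{prop:jet}
Let $\beta\in\Nbb^m$ with $|\beta|=r+2$. There are a vector $p\ge0$ with $\sum_jp_j=1$, and a
symmetric matrix $K\preceq0$ with $K\one=0$, such that with $\gamma=\beta+p$ the matrix
\begin{equation}\label{eq:M}
M=\gamma\gamma\tr-pp\tr-\diag(\beta)+K
\end{equation}
is a positive multiple of $(a_{\beta-\ve_i-\ve_j})_{i,j}$. Moreover, if $\beta_i>0$ then
\begin{equation}\label{eq:row}
M_{ii}\ge\gamma_i(\beta_i-1),\qquad M_{ij}\ge\gamma_i\beta_j\quad\text{for $j\ne i$.}
\end{equation}
\end{prop}

\begin{proof}
At first allow $b=|\beta|$ to be $r+1$ or $r+2$. We have
$(r+1)\int_0^1(s\xi+(1-s)L)^r\,ds=\sum_i\xi^iL^{r-i}$. So \eqref{eq:coef} gives
\begin{equation}\label{eq:der}
\partial^\delta\Phi(\one)=\frac{b!\,q^b}{(r+1)!}\,a_{\beta-\delta}\qquad\text{for $|\delta|=b-r$.}
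\end{equation}
Since $\Theta$ is homogeneous of degree $b$, Euler's relation and integration by parts give
$\sum_jx_j\partial_j\Phi=(b+1)\Phi-\Theta(x,1)$. Equivalently,
\begin{equation}\label{eq:euler}
\sum_jx_j\partial_j\psi=\psi-\frac{\Theta(x,1)}{\Theta(x,0)}.
\end{equation}
As $\xi^{r+1}=0$, the polynomial $\Theta(x,1)$ vanishes to order at least $b-r$ at $x=\one$.

Let $p$ and $K$ be the gradient and the Hessian of $\psi/\psi(\one)$ at $\one$. By
Lemma~\ref{lem:conc}, $p\ge0$ and $K\preceq0$. By \eqref{eq:euler}, $\sum_jp_j=1$. If $b=r+2$,
differentiating \eqref{eq:euler} also gives $K\one=0$. Since $\Phi$ is a multiple of
$x^\beta\psi$, the gradient and the Hessian of $\Phi/\Phi(\one)$ at $\one$ are $\beta+p$ and the
matrix \eqref{eq:M}. The first assertion now follows from~\eqref{eq:der}.

For the second, apply the same computation to $\beta'=\beta-\ve_i$, for which $b=r+1$. It shows
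that the $i$-th row of $M$ is proportional to $\beta'+p'$, for some $p'\ge0$ with
$\sum_jp'_j=1$. The entries of $\beta'+p'$ add up to $r+2$, and by \eqref{eq:M} the entries of
the $i$-th row add up to $(r+2)\gamma_i$. So this row equals $\gamma_i(\beta'+p')$, which
implies~\eqref{eq:row}.
\end{proof}

We will use the explicit form of the diagonal entries in \eqref{eq:M}:
\begin{equation}\label{eq:diag}
M_{ii}=\beta_i(\beta_i-1+2p_i)+K_{ii}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:II}(a)]
Put $n=r+2$ and $\kappa=(r+1)\one$. The polynomial in the statement is
$\sum_\alpha a_\alpha x^{\kappa-\alpha}$. Its nonzero partial derivatives of degree $2$ are
obtained by applying $\partial^{\kappa-\beta}$, with $0\le\beta\le\kappa$ and $|\beta|=n$. The
Hessian of this derivative has entries
$(\kappa-\beta+\ve_i+\ve_j)!\,a_{\beta-\ve_i-\ve_j}$. After dividing the $i$-th row and column
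by $n-\beta_i$, it becomes a positive multiple of
\[
M'=M+\diag\Big(\frac{M_{ii}}{n-\beta_i}\Big),
\]
with $M$ as in Proposition~\ref{prop:jet}. It suffices to show that $c\tr M'c\le0$ whenever
$\beta\cdot c=0$.

For such $c$ we have $\gamma\cdot c=p\cdot c$. Put $w_i=\beta_ic_i^2/(n-\beta_i)\ge0$. By
\eqref{eq:M}, \eqref{eq:diag}, and $K\preceq0$,
\[
c\tr M'c\le-\sum_i(n+1-2\gamma_i)\,w_i .
\]
We are done if $2\gamma_i\le n+1$ for all $i$. Otherwise we may assume that
$\theta=2\gamma_1-n-1$ is positive. Note that $\theta\le2\beta_1$. For $j\ne1$, let
$h=n-\beta_1-\beta_j\ge0$. Then $\gamma_1+\gamma_j\le n+1-h$, so
\[
n+1-2\gamma_j\ge\theta+2h\ge\frac\theta{\beta_1}(\beta_1+h)=\frac\theta{\beta_1}(n-\beta_j).
\]
The Cauchy--Schwarz inequality, applied to $\beta_1c_1=-\sum_{j\ne1}\beta_jc_j$, gives
$\beta_1w_1\le\sum_{j\ne1}(n-\beta_j)w_j$. Hence $\sum_{j\ne1}(n+1-2\gamma_j)w_j\ge\theta w_1$,
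and $c\tr M'c\le0$.
\end{proof}

For part (b) we may assume $m=3$, by adding zero columns to the original matrix, and $r\ge2$.
Fix $\alpha\in\Nbb^3$ with $|\alpha|=r-2$. The Hessian of $\partial^\alpha N(f)$ is
$B=(a_{\alpha+\ve_i+\ve_j})_{i,j}$. For $\{i,j,k\}=\{1,2,3\}$, put
\[
z_k=\frac{B_{kk}B_{ij}}{B_{ik}B_{jk}}.
\]

\begin{lemma}\label{lem:z}
For $\{i,j,k\}=\{1,2,3\}$,
\[
z_iz_k\le1-\frac1{\alpha_i+3}\qquad\text{and}\qquad
z_k\le1+\frac1{\sqrt{(\alpha_i+3)(\alpha_j+3)}}.
\]
\end{lemma}

\begin{proof}
For the first inequality, apply Proposition~\ref{prop:jet} to $\beta=\alpha+2\ve_i+2\ve_k$. Then
$z_iz_k=M_{ii}M_{kk}/M_{ik}^2$. By \eqref{eq:diag} and $K\preceq0$,
\[
\begin{pmatrix}\frac{\beta_i+1}{\beta_i}M_{ii}&M_{ik}\\ M_{ik}&\frac{\beta_k+1}{\beta_k}M_{kk}\end{pmatrix}
\preceq
\begin{pmatrix}\gamma_i^2-(1-p_i)^2&\gamma_i\gamma_k-p_ip_k\\ \gamma_i\gamma_k-p_ip_k&\gamma_k^2-(1-p_k)^2\end{pmatrix}.
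\]
Since $p_i+p_k\le1$, the right-hand side is $\preceq vv\tr-ww\tr$, where
$v=(\gamma_i,\gamma_k)\tr$ and $w=(p_k,p_i)\tr$. So the left-hand side has at most one positive
eigenvalue. Its diagonal is positive, so its determinant is nonpositive. This gives
$z_iz_k\le\beta_i/(\beta_i+1)$, as stated.

For the second inequality we may take $k=3$. Apply Proposition~\ref{prop:jet} to
$\beta=\alpha+\ve_1+\ve_2+2\ve_3$, so that $z_3=M_{12}M_{33}/(M_{13}M_{23})$. Since
$K_{13}+K_{23}=-K_{33}\ge0$, we may assume by symmetry that $K_{13}\ge0$. Using
$p_3\le1\le\gamma_1$ and $p_1\le1-p_3$, we get
\[
M_{13}\ge\gamma_1\gamma_3-p_1p_3\ge\gamma_1(\gamma_3-p_1)\ge\gamma_1(\beta_3-1+2p_3).
\]
Also $M_{23}\ge\gamma_2\beta_3$ by \eqref{eq:row}, and $M_{33}\le\beta_3(\beta_3-1+2p_3)$ by
\eqref{eq:diag}. Thus $M_{13}M_{23}\ge\gamma_1\gamma_2M_{33}$, and
\[
z_3\le\frac{M_{12}}{\gamma_1\gamma_2}=1+\frac{K_{12}-p_1p_2}{\gamma_1\gamma_2}.
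\]
Comparing \eqref{eq:row} and \eqref{eq:diag} gives $-K_{ii}\le(\beta_i+1)p_i$. Write
$a=\alpha_1$, $b=\alpha_2$, and $g=\sqrt{p_1p_2}$. Since $K\preceq0$, we have
$K_{12}\le g\sqrt{(a+2)(b+2)}$. As $\sqrt{(a+3)(b+3)}\ge3$, it now suffices to prove
\begin{equation}\label{eq:elem}
g\sqrt{(a+2)(a+3)(b+2)(b+3)}\le\gamma_1\gamma_2+3g^2 .
\end{equation}
Use $\beta_1\beta_2\ge1+(\beta_1\beta_2-1)(p_1+p_2)$, and then the arithmetic-geometric mean and
Cauchy--Schwarz inequalities:
\begin{align*}
\gamma_1\gamma_2+3g^2&\ge1+4g^2+(1+a+2b+ab)\,p_1+(1+2a+b+ab)\,p_2\\
&\ge4g+2g\big(1+\sqrt2\,a+\sqrt2\,b+ab\big).
\end{align*}
On the other hand $(a+2)(a+3)\le6(1+\frac5{12}a)^2$, and likewise for $b$. So the left-hand side
of \eqref{eq:elem} is at most $g\,(6+\frac52(a+b)+\frac{25}{24}ab)$. Since $2\sqrt2>\frac52$,
this proves~\eqref{eq:elem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}(b)]
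Rescaling rows and columns, we see that $B$ is congruent to the matrix with diagonal
$z_1,z_2,z_3$ and all other entries equal to $1$. If all $z_k\le1$, this matrix is
$\preceq\one\one\tr$, so it has at most one positive eigenvalue. Otherwise, say $z_3>1$. The
Schur complement of the entry $z_3$ is
\[
-\frac1{z_3}\begin{pmatrix}1-z_1z_3&1-z_3\\1-z_3&1-z_2z_3\end{pmatrix},
\]
which is negative semidefinite by Lemma~\ref{lem:z}. Again $B$ has at most one positive
eigenvalue.
\end{proof}

\begin{example}\label{ex:exp}
Let $\ell=1$ and $I=\{x_0,\dots,x_r\}$, with $r\ge2$. Then $R_i=\binom{r+1}it_1^i$. The sequence
\[
i!\,(r-i)!\,\binom{r+1}i=\frac{(r+1)!}{r+1-i}
\]
is strictly log-convex, so $(x_1x_2)^rR(1/x_1,1/x_2)$ is not Lorentzian. Thus the exponent in
Theorem~\ref{thm:II}(a) cannot be lowered. The case $r=2$ is in \cite[Example~3.11]{A24}.
\end{example}

\begin{example}\label{ex:four}
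Let $\ell=3$, with groups of variables $x,y,z$, and let $I=\{x_0y_0z_k\mid 0\le k\le11\}$. Put
$s=t_0+t_1+t_2$. In \eqref{eq:RG} we have $P_i=t_3^i$, so
\[
R=\frac{(s+t_3)^{12}-t_3^{12}}s=12\,t_3^{11}+66\,st_3^{10}+220\,s^2t_3^9+\cdots.
\]
On the vectors $(1,1,1,0)$ and $(0,0,0,1)$, the Hessian of $\partial_3^9N(R)$ has Gram matrix
\[
\begin{pmatrix}3300&198\\198&12\end{pmatrix},
\]
with determinant $396>0$. So $N(R)$ is not Lorentzian. Thus the bounds $m\le3$ and $\ell\le2$
in Theorem~\ref{thm:II}(b) are sharp, and the conjecture of \cite{A24} does not extend to
$\ell\ge3$.
\end{example}

The equality of the multidegrees enters through \eqref{eq:der}, which expresses the coefficients
of $f$ as derivatives of $\Phi$ at a single point. We have no substitute for this in general.

\begin{quest}
Does Theorem~\ref{thm:II} hold for forms of arbitrary multidegrees?
\end{quest}

\section{Adjoint polynomials}\label{S:adj}

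Let $\cP\subseteq\Rbb^{\ell+1}$ be a pointed convex polyhedral cone of full dimension, and choose
a vector on each of its extremal rays. Triangulate $\cP$ using these rays. Warren's {\em adjoint
polynomial\/} is
\[
\Abb_\cP(t_0,\dots,t_\ell)=\sum_\sigma|\det\sigma|\prod_{v\notin\sigma}(v_0t_0+\cdots+v_\ell t_\ell),
\]
where $\sigma$ ranges over the maximal cones of the triangulation and $v$ over the chosen
vectors. It does not depend on the triangulation (\cite{W}). If $\cP$ has $\ell+r+1$ extremal
rays, then $\Abb_\cP$ has degree $r$, and we write
$\Abb_\cP=\sum_i\Abb_i(t_1,\dots,t_\ell)\,t_0^{r-i}$.

\begin{corol}\label{cor:adj}
If $\cP\subseteq\Rbb_{\ge0}^{\ell+1}$ contains $\ve_1,\dots,\ve_\ell$, then
$\sum_i i!\,\Abb_i\,t_0^{r-i}$ is a covolume polynomial.
\end{corol}

\begin{proof}
By \cite[Proposition~4.6 and the proof of Theorem~4.3]{A24}, $\Abb_\cP$ is a limit of polynomials
$c\,R(c't_0,t_1,\dots,t_\ell)$, where $c,c'>0$ and $R$ is the numerator of a set of $r+1$
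monomials. Multiplying the coefficient of $t_0^{r-i}$ by $i!$ commutes with these rescalings and
with limits. Both operations preserve covolume polynomials, so the statement follows from
Theorem~\ref{thm:I}.
\end{proof}

By Li's theorem \cite{Li}, $\Abb_\cP$ itself is a covolume polynomial for every
$\cP\subseteq\Rbb_{\ge0}^{\ell+1}$. Corollary~\ref{cor:adj} does not extend to that generality.

\begin{example}\label{ex:prism}
Let $\cP\subseteq\Rbb_{\ge0}^4$ be spanned by the six vectors $\ve_a$, $\ve_a+\ve_2$,
$\ve_a+\ve_3$, for $a=0,1$. This is the cone over a triangular prism. The staircase triangulation
has three unimodular cones, and gives
\[
\Abb_\cP=t_1(t_1+t_2)+t_1(t_0+t_3)+(t_0+t_2)(t_0+t_3).
\]
Inserting the factorials and setting $t_2=t_3=0$ yields $t_0^2+t_0t_1+2t_1^2$. The sequence
$1,1,2$ is not log-concave, so $\sum_i i!\,\Abb_i\,t_0^{2-i}$ is not a covolume polynomial.
\end{example}

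\begin{thebibliography}{GHMSW}

\bibitem[Alu17]{A17}
P.~Aluffi, \emph{The Segre zeta function of an ideal}, Adv. Math. \textbf{320} (2017).

\bibitem[Alu21]{A21}
P.~Aluffi, \emph{Newton--Okounkov bodies and Segre classes}, Amer. J. Math. \textbf{143} (2021);
arXiv:1809.07344.

\bibitem[Alu24]{A24}
P.~Aluffi, \emph{Lorentzian polynomials, Segre classes, and adjoint polynomials of convex
polyhedral cones}, Adv. Math. \textbf{437} (2024); arXiv:2304.02043.

\bibitem[BC11]{BC}
S.~Boucksom and H.~Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math.
\textbf{147} (2011).

\bibitem[BH20]{BH}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020).

\bibitem[CR25]{CR}
Y.~Cid-Ruiz, \emph{Mixed Segre zeta functions and their log-concavity}, arXiv:2507.06424.

\bibitem[CLM24]{CLM}
Y.~Cid-Ruiz, Y.~Li, and J.~P. Matherne, \emph{Log-concavity of polynomials arising from
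equivariant cohomology}, preprint, 2024.

\bibitem[Ful98]{Fu}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GHMSW]{GHMSW}
L.~Grund, J.~Huh, M.~Micha{\l}ek, H.~S\"uss, and B.~Wang, \emph{Linear operators preserving
volume polynomials}, arXiv:2506.22415.

\bibitem[Huh12]{Huh}
J.~Huh, \emph{Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs},
J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem[HMWX]{HMWX}
J.~Huh, M.~Micha{\l}ek, B.~Wang, and J.~Xiao, \emph{Correlation inequalities for volume
polynomials}, arXiv:2610.34562.

\bibitem[JL23]{JL}
C.~Jiang and Z.~Li, \emph{Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies},
Math. Z. \textbf{305} (2023).

\bibitem[KK12]{KK}
K.~Kaveh and A.~G. Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points,
graded algebras and intersection theory}, Ann. of Math. (2) \textbf{176} (2012).

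\bibitem[Kle74]{Kl}
S.~L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28}
(1974).

\bibitem[Li25]{Li}
G.~Li, \emph{The adjoint polynomial of a polyhedral cone is a covolume polynomial},
arXiv:2509.20606.

\bibitem[RSW23]{RSW}
J.~Ross, H.~S\"uss, and T.~Wannerer, \emph{Dually Lorentzian polynomials}, preprint, 2023.

\bibitem[War96]{W}
J.~Warren, \emph{Barycentric coordinates for convex polytopes}, Adv. Comput. Math. \textbf{6}
(1996).

\end{thebibliography}

\end{document}
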